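# Individual Mediation Effects and Interventional Effects in Causal Graphical Models with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the identification and estimation of causal and mediation effects from observational data when the unknown causal graph may contain feedback loops. Methods of IDA type rest on the Verma–Pearl description of equivalent acyclic graphs. We prove the corresponding theorem for linear structural equation models on all directed graphs without two-cycles. Under moderate feedback, a generic covariance matrix determines exactly three features of the graph: its skeleton, its v-structures and certain directed triangles. Moderate feedback covers every acyclic model, every stable model with disjoint loops, and every coefficient matrix $B$ for which $|B|$ has spectral radius below $\sqrt2-1$. The equivalence class has an explicit description by blocks, which generalize the chain components of a CPDAG. Each mediation effect is identified up to a finite list, and uniquely when the mediator forms its own block. For bounded degree, under diagonal dominance and a separation condition, a polynomial-time algorithm recovers the class when $\log p=o(n)$. The resulting estimators are asymptotically normal and give confidence sets for the true mediation effects.

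## 1. Introduction

The IDA method of Maathuis, Kalisch and Bühlmann (2009) estimates intervention effects when the causal graph is unknown. It learns a class of directed acyclic graphs (DAGs) that the data cannot distinguish, and computes one effect for each member. Chakrabortty, Nandy and Li (2018) used this approach to study interrelated high-dimensional mediators. They defined an individual mediation effect through the knockout of one mediator, and derived confidence intervals for its average over the class.

The mediators in their application are gene expressions, and gene networks contain feedback. Acyclicity cannot simply be dropped from the theory. It underlies the theorem of Verma and Pearl (1990), which says what the data reveal about the graph. It also ensures that each graph yields one value for each effect.

For cyclic graphs, Richardson (1996) characterized equivalence with respect to conditional independence. Cyclic linear models satisfy further constraints, however, and conditional independence does not determine their effects. Ghassami et al. (2020) describe equality of Gaussian models through sequences of graph transformations, which must be found by search. They also point out that identifiability is governed by *quasi-equivalence*, meaning overlap of the models in a set of full dimension. Améndola et al. (2020) computed the model dimension for graphs without two-cycles. They gave a sufficient condition for equivalence and noted that it is far from necessary. Johnson and Semnani (2025) gave a more general sufficient condition, and observed that only a transformational characterization was available.

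Score-based learning is consistent up to quasi-equivalence in fixed dimension (Ghassami et al., 2020; Khorasani et al., 2026), but these results do not describe the class. Even on a known single cycle, unrestricted coefficients are not identifiable (Drton, Foygel and Sullivant, 2011; Boushehrian, Salehkaleybar and Kiyavash, 2026). Stronger conclusions use non-Gaussian errors (Lacerda et al., 2008; Dai et al., 2026) or experiments (Hyttinen, Eberhardt and Hoyer, 2012).

**Our contributions.** We use covariances only, and allow loops to overlap in any way.

1. We characterize equivalence by a graphical criterion that can be checked in polynomial time (Theorem 3.1). In the absence of directed triangles, the Verma–Pearl criterion holds unchanged.
2. We show that this class is what a generic covariance matrix identifies under moderate feedback (Theorem 3.2). This describes quasi-equivalence within that regime, and gives the possible causal and mediation effects (Corollary 3.1). Edges outside loops may have arbitrarily large weights.
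3. We prove high-dimensional consistency of a polynomial-time algorithm (Theorem 4.1), and asymptotic normality of the estimated effects (Theorem 5.1).

Some restriction on feedback is necessary (Example 2). We do not know whether ours is the weakest possible; see Section 6.

*Organization.* Section 2 introduces the model. Section 3 contains the main results. Sections 4 and 5 treat estimation and inference, and Section 6 discusses limitations. Proofs are in Appendix A.

## 2. Preliminaries

### 2.1. Graph Terminology

A *graph* is a directed graph on $\{1,\dots,p\}$ with no self-loops and at most one edge between any two vertices. Directed cycles of length three or more are allowed. We write $\mathrm{pa}(k)$ and $\mathrm{ch}(k)$ for parents and children, and set $F_k=\mathrm{pa}(k)\cup\{k\}$. The number of edges is $|G|$, and $G[S]$ is the subgraph induced on $S$.

The *skeleton* is the underlying undirected graph; degrees and connectedness refer to it. A *v-structure* is $u\to c\leftarrow v$ with $u,v$ distinct and non-adjacent. The *moral graph* joins two vertices that are adjacent or share a child. A set $C$ *splits* $S$ if $\emptyset\ne C\cap S\ne S$.

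### 2.2. Linear Structural Equation Models with Feedback

Let
$$X=B^TX+\epsilon ,$$
where $B_{ik}=0$ unless $i\to k$ in $G$. The errors are independent and centered, with diagonal covariance matrix $\Omega\succ0$. The precision matrix is
$$K=\Sigma^{-1}=AA^T,\qquad A=(I-B)\Omega^{-1/2}.$$
We call $A$ a *factor for $G$*. Its $k$th column $a_k$ is supported on $F_k$, and it determines $(B,\Omega)$.

A symmetric matrix $K$ is *walk-summable* (Malioutov, Johnson and Willsky, 2006) if, for some positive vector $s$,
$$\sum_{j\ne i}|K_{ij}|s_j<K_{ii}s_i\quad\text{for all }i. \tag{2.1}$$
By the Perron–Frobenius theorem, this holds exactly when $\sum_iK_{ii}x_i^2>\sum_{i\ne j}|K_{ij}|x_ix_j$ for all nonzero $x\ge0$. These matrices therefore form an open convex cone $\mathcal W$.

Below, $|B|$ is the entrywise absolute value and $\rho$ is the spectral radius.

**Definition 2.1.** The matrix $B$, or the factor $A$, is *damped* if $\rho(|B|)<1$. It is *moderate* if, in addition, $(I-B)D(I-B)^T\in\mathcal W$ for some positive diagonal matrix $D$.

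Damping holds exactly when, for some positive $s$, we have $\sum_i|B_{ik}|s_i<s_k$ for all $k$. We then say *$s$-damped*. Neither condition involves $\Omega$, so the true precision matrix of a moderate model need not be walk-summable.

**Proposition 2.1.** *Each of the following implies that $B$ is moderate:*

1. *$\rho(|B|)<\sqrt2-1$; this includes every DAG, whatever its weights.*
2. *The directed cycles are vertex-disjoint, and the product of the weights on each has modulus less than one.*
3. *$B$ is damped and $K\in\mathcal W$.*

### 2.3. Problem Setup

As in Chakrabortty, Nandy and Li (2018), $X_1,\dots,X_{t-1}$ are covariates, $X_t$ is the treatment, $X_{t+1},\dots,X_{p-1}$ are potential mediators and $X_p$ is the response. A graph is *admissible* if no edge points from one of these four groups to an earlier one. Feedback among the mediators is allowed.

The total effect of $X_i$ on $X_k$ is $\theta_{ik}=\partial_{x_i}\mathbb E[X_k\mid do(X_i=x_i)]$. The *individual mediation effect* of $X_j$ is
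$$\eta_j=\theta_{tp}-\partial_{x_t}\mathbb E[X_p\mid do(X_t=x_t,\,X_j=x_j)].$$
Their product formula remains valid.

**Proposition 2.2.** *For a damped model on an admissible graph, put $\Xi=(I-B)^{-1}$. Then $\theta_{ik}=\Xi_{ik}/\Xi_{ii}$ and $\eta_j=\theta_{tj}\theta_{jp}$. Moreover, $\theta_{tj}$ is the coefficient of $X_t$ in the regression of $X_j$ on $X_1,\dots,X_t$.*

### 2.4. A Factorization without a Causal Order

The next result replaces regression on parents. For DAGs, it is the incomplete Cholesky factorization of Meijerink and van der Vorst (1977) and Manteuffel (1980).

**Proposition 2.3.** *For every graph $G$ and $K\in\mathcal W$, there is a unique damped factor $A_G(K)$ such that*
$$\Pi_G(K):=A_G(K)A_G(K)^T$$
*agrees with $K$ on the diagonal and on adjacent pairs. It is a real analytic function of these entries, and it is $s$-damped whenever (2.1) holds.*

*If $K=I-R$ has unit diagonal, then each $B_{uv}$, and each $\Pi_G(K)_{uv}$ for non-adjacent $u,v$, is an absolutely convergent power series in $R$ with nonnegative coefficients. Its monomials are products along walks from $u$ to $v$ in the skeleton.*

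By uniqueness, setting to zero all $R_{ij}$ with an endpoint outside $S$ gives the factor $A_{G[S]}(K_{SS})\oplus I$. We call this *restriction* to $S$.

## 3. Equivalence Classes and Identification of Effects

### 3.1. Equivalence Classes of Graphs with Feedback

**Definition 3.1.** Two graphs are *equivalent* if the same walk-summable matrices have a damped factor for each of them.

This notion disregards undamped representations and inequality constraints outside $\mathcal W$. Theorem 3.2 shows that it is the notion relevant to identification.

**Definition 3.2.** A *module* is a vertex set whose members all have the same parents outside the set. A *cell* is a connected module that contains no v-structure. A *block* is a maximal cell. A directed triangle $i\to j\to k\to i$ is *essential* if it is not contained in a block.

The blocks partition the vertices (Appendix A.4), and they can be computed in polynomial time. Start from an edge, and repeatedly add any vertex whose children split the current set. The edge lies in a block exactly when the final set contains no v-structure.

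**Theorem 3.1 (Characterization of equivalence).** *For graphs $G$ and $H$, the following statements are equivalent.*

- *(a) $G$ and $H$ are equivalent.*
- *(b) $H$ is obtained by reorienting edges inside the blocks of $G$, without creating a v-structure inside a block.*
- *(c) $G$ and $H$ have the same skeleton, the same v-structures and the same essential triangles, including their directions.*

*In that case, the two graphs have the same blocks, and $\Pi_G=\Pi_H$.*

**Example 1.** Let $t=1$ and $p=5$, and consider
$$1\xrightarrow{a}2,\qquad 2\xrightarrow{b}3\xrightarrow{c}4\xrightarrow{f}2,\qquad 4\xrightarrow{g}5,\qquad |bcf|<1 .$$
All blocks are singletons, so the graph is alone in its class. The mediation effects are $\eta_2=\eta_3=\eta_4=abcg/(1-bcf)$. Reversing $3\to4$ gives a DAG with the same skeleton and v-structures, in which all three effects vanish. The essential triangle distinguishes the two graphs.

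### 3.2. What the Covariance Matrix Identifies

Write $B=B_0+B_1$, where $B_0$ contains the edges inside blocks. Put
$$\Gamma=B_1(I-B_0)^{-1},\qquad \Lambda=(I-B_0)\Omega^{-1}(I-B_0)^T. \tag{3.1}$$
Then $\Lambda$ is block diagonal and $K=(I-\Gamma)\Lambda(I-\Gamma)^T$.

**Theorem 3.2 (Identification).** *For each graph $G$ there is a proper algebraic set $\mathcal N_G$ of factors with the following property. Let $A\notin\mathcal N_G$ be a moderate factor for $G$. Let $A'$ be a moderate factor for a graph $H$, and suppose that $A'A'^T=AA^T$. Then $|H|\ge|G|$. If $|H|=|G|$, or if $A'\notin\mathcal N_H$, then $H$ is equivalent to $G$, and the two models have the same $\Gamma$ and $\Lambda$.*

The set $\mathcal N_G$ has Lebesgue measure zero, and avoiding it plays the role of faithfulness. By Definition 3.1, no two members of a class can be distinguished in general.

**Corollary 3.1 (Possible effects).** *Let the true model be admissible and moderate, with $A\notin\mathcal N_G$. Consider all admissible moderate models with the fewest edges that reproduce $\Sigma$.*

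1. *Among these models, $\theta_{jk}$ and $\eta_j$ depend only on the orientation of the block containing $j$. If $\{j\}$ is a block, they are uniquely determined.*
2. *If $K\in\mathcal W$, every admissible graph equivalent to $G$ occurs among these models.*

**Corollary 3.2 (Acyclic graphs).** *The blocks of a DAG are the chain components of its completed partially directed acyclic graph (CPDAG). Hence every arrow of the CPDAG is shared by all equivalent graphs, cyclic or not.*

**Example 2.** In Example 1, take nonzero weights and solve each of the three loop equations for the preceding variable on the loop. This gives the same distribution on the graph $1\to4$, $4\to3\to2\to4$, $4\to5$. It has the same number of edges, a different skeleton and loop product $1/(bcf)$. This is the usual cycle reversal (Richardson, 1996; Lacerda et al., 2008). Letting $|bcf|$ approach one shows that Theorem 3.2 fails on the class $\rho(|B|)<\rho_0$ for every $\rho_0>1$.

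## 4. Consistency in High-Dimensional Settings

We observe i.i.d. copies $X^{(1)},\dots,X^{(n)}$, and set $\hat\Sigma=n^{-1}\sum_rX^{(r)}X^{(r)T}$. Let $R$ be the partial correlation matrix, with $R_{ij}=-K_{ij}/\sqrt{K_{ii}K_{jj}}$ for $i\neq j$ and zero diagonal. The positive constants $d,C_0,\gamma,\lambda$ below are fixed and known.

**Assumption 4.1 (Sparse sub-Gaussian model).** The model is damped, and $G$ is admissible with maximum degree at most $d$. Each $X_i$ has sub-Gaussian norm at most $C_0$, and $\log p=o(n)$.

**Assumption 4.2 (Diagonal dominance).** For all $i$, we have $C_0^{-1}\le K_{ii}\le C_0$ and $\sum_j|R_{ij}|\le\gamma<1$.

Call a vertex set *small* if it is connected in the moral graph and has at most $2d+3$ elements.

**Assumption 4.3 (Separation).** Every edge of the moral graph has $|R_{ij}|\ge\lambda$. Further, let $W$ be small, and let $H$ be a graph whose skeleton lies in the moral graph. If $|H[W]|\le|G[W]|$ and $H[W]$ is not equivalent to $G[W]$, then
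$$|R_{uv}+\Pi_H(I-R)_{uv}|\ge\lambda \tag{4.1}$$
for some distinct $u,v\in W$ that are non-adjacent in $H$.

This assumption takes the place of strong faithfulness (Kalisch and Bühlmann, 2007). As there, the substantive requirement is that $\lambda$ does not shrink with $p$.

**Proposition 4.1.** *Fix $G$. Among damped factors with $\max_i\sum_j|R_{ij}|<1$, consider the connected component containing $I$. Almost every factor in it satisfies Assumption 4.3 for some $\lambda>0$.*

Let $\kappa=(1+\gamma)/(2\gamma)$, and choose an integer $\ell$ with $d^2\kappa^{-\ell}\le\lambda/4$. Let $\Pi_H^\ell$ be the series of Proposition 2.3, truncated at degree $\ell$.

**Algorithm 4.1.**

1. For each $i$, minimize $\|\hat\Sigma x-e_i\|_\infty$ subject to $\|x\|_1\le2C_0$. Estimate the moral graph by joining $i$ to each $j\ne i$ with $|x_j|>\lambda/(2C_0)$.
2. Let $N_i$ consist of $i$ and its estimated neighbors. Estimate column $i$ of $K$ by $(\hat\Sigma_{N_iN_i})^{-1}e_i$, padded with zeros. Average the result with its transpose to obtain $\hat K$, and from it $\hat R$.
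3. For each small $W$, list the graphs $H$ that use only moral edges within distance $\ell$ of $W$. Keep those with $|\hat R_{uv}+\Pi^\ell_H(I-\hat R)_{uv}|\le\lambda/2$ for all non-adjacent $u,v\in W$. Choose one that minimizes $|H[W]|$, and set $H_W=H[W]$.
4. Read off the skeleton from the two-element sets $W$. Let $\hat{\mathcal C}$ be the set of its admissible orientations that keep every edge joining different blocks of some $H_W$, and have no v-structures other than those in the $H_W$.
5. For $H\in\hat{\mathcal C}$, compute $\hat\eta^H_j$ from $A_H(\hat K)$ by Proposition 2.2.

Step 1 is a variant of the estimator of Cai, Liu and Luo (2011). Step 4 defines a 2-SAT instance with one variable per edge, as in Bang-Jensen, Huang and Prisner (1993).

**Theorem 4.1 (Recovery of the class).** *Under Assumptions 4.1–4.3, with probability tending to one, $\hat{\mathcal C}$ is exactly the set of admissible graphs equivalent to $G$. On the same event, the 2-SAT instance and one solution are computed in time polynomial in $n$ and $p$.*

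## 5. Asymptotic Normality and Confidence Sets

Let $H$ be admissible and equivalent to $G$. Steps 2 and 5, run with the true moral graph, define a smooth function $f$ of $\hat\Sigma$ near $\Sigma$. Put $\eta_j^H=f(\Sigma)$, so that $\eta^G_j=\eta_j$. Define
$$\xi(x)=\langle\nabla f(\Sigma),xx^T-\Sigma\rangle,\qquad \sigma_H^2=\mathbb E\,\xi(X)^2,$$
$$\hat\sigma_H^2=\frac1n\sum_r\big\langle\nabla f(\hat\Sigma),X^{(r)}X^{(r)T}-\hat\Sigma\big\rangle^2.$$
In computing $\hat\sigma_H$, the estimated moral graph is used.

**Theorem 5.1 (Asymptotic linearity and normality).** *Under Assumptions 4.1–4.3, for any nonrandom sequence of such graphs $H$ and mediators $j$,*
$$\hat\eta^H_j-\eta^H_j=\frac1n\sum_{r=1}^n\xi(X^{(r)})+O_{\mathbb P}(n^{-1}).$$
*If $\liminf\sigma_H>0$, then $\sqrt n(\hat\eta_j^H-\eta_j^H)/\hat\sigma_H\overset{d}{\to}\mathcal N(0,1)$. In particular, if $\liminf\sigma_G>0$, the set*
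$$\bigcup_{H\in\hat{\mathcal C}}\Big[\hat\eta^H_j\pm z_{1-\alpha/2}\,\hat\sigma_H/\sqrt n\Big]$$
*covers $\eta_j$ with asymptotic probability at least $1-\alpha$. If $\{j\}$ is a block, the intervals coincide with probability tending to one, and the coverage tends to $1-\alpha$.*

The same proof applies to the total effects $\theta_{ik}$.

## 6. Discussion

The main ingredients of IDA survive moderate feedback: a graphical equivalence class, one effect per member, and root-$n$ inference in high dimensions.

Several restrictions remain. Theorem 3.2 holds for all graphs when $\rho(|B|)<\sqrt2-1$, and fails for any bound above one. Disjoint loops are covered up to the sharp bound of one. For overlapping loops, we have not determined whether damping alone suffices. Two-cycles and hidden confounders are excluded throughout.

Sections 4 and 5 need diagonal dominance, which Section 3 does not. The constant in the running time grows very quickly with $d$ and $\ell$, so Algorithm 4.1 is a theoretical procedure, and we report no numerical study. Finally, Theorem 5.1 gives no limit law when $\sigma_H\to0$.

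## Appendix A. Proofs of All Results

Primes denote quantities that belong to $H$. An edge is *reversed* if $G$ and $H$ orient it differently. We write $y\cdot z=(yz^T+zy^T)/2$. Viewed as a quadratic form, this is the product of the linear forms $y$ and $z$.

### A.1. A Dominance Lemma

Given positive weights on coordinates, call a vector *dominant* at a coordinate if its weighted modulus there exceeds the sum of all its other weighted moduli. Vectors that are dominant at distinct coordinates are linearly independent, even after the remaining coordinates are discarded. Indeed, they form a strictly diagonally dominant matrix.

**Lemma A.1.**

1. *At a damped factor $A$, the map sending $A$ to the diagonal and adjacent entries of $AA^T$ has an invertible differential.*
2. *Take a partition into sets that are modules of both $G$ and $H$, and suppose that the graphs have the same edges between parts. Let $A,A'$ be damped factors, and define (3.1) relative to this partition. If $AA^T$ and $A'A'^T$ agree within parts and on adjacent pairs, then $\Gamma=\Gamma'$ and $\Lambda=\Lambda'$.*

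*Proof.* Let $A$ be $s$-damped and $A'$ be $s'$-damped.

(1) The partial derivatives of $AA^T$ are $2a_k\cdot e_i$, for $i\in F_k$. Give the monomial $x_ix_k$ weight $s_is_k$. Then $a_k\cdot e_i$ is dominant at $x_ix_k$. These monomials are distinct because there are no two-cycles.

(2) By the module property, $\Gamma$ is supported on edges between parts. From $s^T|B_1|<s^T(I-|B_0|)$ we get $s^T|\Gamma|<s^T$. The same statements hold for $\Gamma'$ and $s'$. With $P=I-\Gamma$,
$$P\Lambda P^T-P'\Lambda'P'^T=YP^T+P'Z^T,\qquad Y=P\Lambda-P'\Lambda',\quad Z=(P-P')\Lambda'.$$
Here $Z$ is supported on edges between parts. The matrix $Y$ is supported on those edges and on pairs within a part.

Give position $(i,k)$ weight $s'_is_k$. The matrix multiplying $Y_{ik}$ is dominant at $(i,k)$, and the one multiplying $Z_{ik}$ is dominant at $(k,i)$. These positions are distinct, and the left side vanishes on all of them. Hence $Y=Z=0$, which gives $P=P'$ and $\Lambda=\Lambda'$. ∎

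### A.2. Proofs of Propositions 2.1 and 2.2

**Proposition 2.1.** Being moderate is an open condition, and it is invariant under conjugation of $B$ by a positive diagonal matrix.

For (1), take $b\in(\rho(|B|),\sqrt2-1)$. Conjugate so that the column sums of $|B|$ are at most $b$. Choose a positive vector $w$ with $|B|w\le bw$, and let $D=\mathrm{diag}(w)$. Row $i$ of $(I-B)D(I-B)^T$ has diagonal entry at least $w_i$. Its other entries have absolute sum at most $(2b+b^2)w_i<w_i$.

For (2), conjugate so that the weights on each cycle have a common modulus $b<1$, and all other weights are arbitrarily small. Then $D=I$ works, since $2b<1+b^2$. For (3), take $D=\Omega^{-1}$. ∎

**Proposition 2.2.** Damping makes all sums over directed walks absolutely convergent. The entry $\Xi_{ik}$ sums the weights of all directed walks from $i$ to $k$. The effect $\theta_{ik}$ sums those that do not return to $i$. Cutting at the last visit to $i$ gives $\Xi_{ik}=\Xi_{ii}\theta_{ik}$.

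The vertex $t$ lies on no cycle, so $\eta_j$ sums the walks from $t$ to $p$ that visit $j$. Cutting at the last visit to $j$ gives $\eta_j=\theta_{tj}\theta_{jp}$.

Finally, solve the mediator equations. This writes $X_j$ as a linear function of $X_1,\dots,X_t$, with coefficient $\theta_{tj}$ on $X_t$, plus an independent error. ∎

### A.3. Proof of Proposition 2.3

Uniqueness is Lemma A.1(2), applied to the partition into singletons.

For existence, rescale so that $K=I-R$ has unit diagonal and $|R|s\le\gamma s$ with $\gamma<1$. Put $D_k=1/\Omega_{kk}$ and $L_{ik}=B_{ik}D_k$. The required equations are
$$L_{ik}=R_{ik}+\sum_{m\in\mathrm{ch}(i)\cap\mathrm{ch}(k)}\frac{L_{im}L_{km}}{D_m}\quad(i\to k),\qquad D_k=1-\sum_{m\in\mathrm{ch}(k)}\frac{L_{km}^2}{D_m}. \tag{A.1}$$
Iterate the right sides from $L=0$, $D=1$, as Chow and Patel (2015) do for triangular patterns.

First let $R\ge0$. While $D$ is positive, monotonicity of (A.1) makes $L$ increase and $D$ decrease. We claim that every iterate satisfies
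$$\sum_{i\in\mathrm{pa}(k)}L_{ik}s_i\le(D_k-1+\gamma)s_k. \tag{A.2}$$
This holds initially. If it holds for $(L,D)$, the next iterate satisfies
$$
\begin{aligned}
(1-D^+_k)s_k+\sum_{i\in\mathrm{pa}(k)}L^+_{ik}s_i+\sum_{m\in\mathrm{ch}(k)}L^+_{km}s_m
&\le\gamma s_k+\sum_{m\in\mathrm{ch}(k)}\frac{L_{km}}{D_m}\sum_{i\in\mathrm{pa}(m)}L_{im}s_i\\
&\le\gamma s_k+\sum_{m\in\mathrm{ch}(k)}L_{km}s_m.
\end{aligned}
$$
Since $L^+\ge L$, the claim follows. The iterates therefore converge, with $1-\gamma\le D_k\le1$ and
$$\sum_iB_{ik}s_i\le\gamma s_k. \tag{A.3}$$

The iterates of $L$, $1-D$ and $1/D$ are power series in $R$, with nonnegative coefficients that increase along the iteration. By induction in (A.1), their monomials are products along walks between the relevant indices. Monotone convergence shows that the limiting series converge at $|R|$. They thus solve (A.1) for signed $R$ as well, with $D_k\ge1-\gamma$ and with (A.3) holding for $|B|$.

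The series also converge after a small increase of all entries of $|R|$, which gives analyticity. For non-adjacent $u,v$, we have $\Pi_G(K)_{uv}=\sum_mL_{um}L_{vm}/D_m$, which is a series of the stated form. ∎

### A.4. Proof of Theorem 3.1

Write $C_{uv}=\mathrm{ch}(u)\cap\mathrm{ch}(v)$, allowing $u=v$. When $u,v$ are distinct and non-adjacent, call $C_{uv}$ a *collider set*.

A connected module $\tau$ is a cell exactly when no collider set splits it. A v-structure inside $\tau$ clearly gives a splitting collider set. Conversely, suppose that a collider set $C_{uv}$ meets a cell $\tau$. One of $u,v$ lies outside $\tau$, and is therefore a parent of all of $\tau$. The other must then lie outside too, so $\tau\subseteq C_{uv}$.

It follows that the union of two intersecting cells is a cell. Since singletons are cells, the blocks form a partition.

We first prove two lemmas. The first is the main step.

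**Lemma A.2.** *Suppose that $G,H$ have the same skeleton and $\Pi_G=\Pi_H$ near $I$. Then every reversed edge lies in a cell of $G$.*

*Proof.* Fix the diagonal of $K$ at one, and treat its entries on edges as independent variables. All identities below are identities of power series. For a vertex set $S$, let $A^S=A_{G[S]}(K_{SS})$. By restriction,
$$A^S(A^S)^T=A'^S(A'^S)^T. \tag{A.4}$$
For any vertex $u$, inside or outside $S$, let $U=\mathrm{ch}(u)\cap S$. Define
$$\alpha^S_u=(A^S_{UU})^{-1}K_{Uu}\in\mathbb R^U\subseteq\mathbb R^S,\qquad \psi^S_{uv}=\langle\alpha_u^S,\alpha_v^S\rangle .$$
If $u\in S$, then $\alpha_u^S$ is the off-diagonal part of row $u$ of $A^S$, because $A^S_{Uu}=0$.

The quadratic part of $\psi_{uv}^S$ is $\sum_{c\in C_{uv}\cap S}K_{cu}K_{cv}$. Hence $\psi_{uv}^S=\psi'^S_{uv}$ implies $C_{uv}\cap S=C'_{uv}\cap S$.

Call $S$ *tied* if, for all $u,v$, the equality $\psi_{uv}^S=\psi'^S_{uv}$ implies that $C_{uv}$ does not split $S$. Singletons are tied.

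**Claim.** *If $S$ is tied, $x\notin S$ and $\psi^S_{xx}\ne\psi'^S_{xx}$, then $S^+=S\cup\{x\}$ is tied.*

The vertex $x$ cannot be a parent of all of $S$ in both graphs. Otherwise, (A.4) would give $\psi_{xx}^S=\psi'^S_{xx}$.

Let $r$ denote all variables on edges at $x$, and write $A=A^{S^+}$. At $r=0$ we have $A=A^S\oplus1$. Let $\beta$ be the part of $A_{Sx}$ that is linear in $r$. The linear part of column $x$ of $AA^T=A'A'^T$ gives
$$\beta+A^S\alpha^S_x=\beta'+A'^S\alpha'^S_x .$$
The matrix $(A^S)^{-1}A'^S$ is orthogonal by (A.4). Thus $\beta=\beta'$ would imply $\psi^S_{xx}=\psi'^S_{xx}$. Also, $\beta_y$ has leading term $K_{yx}$ if $y\to x$, and vanishes otherwise. So $\beta=-\beta'$ would force both vectors to vanish. Therefore
$$\beta\ne\pm\beta'. \tag{A.5}$$

Now suppose that $\psi^{S^+}_{uv}=\psi'^{S^+}_{uv}$. Take the terms of degree zero, one or two in $r$, according to how many of $u,v$ equal $x$. This gives $\psi^S_{uv}=\psi'^S_{uv}$, so $C_{uv}$ does not split $S$. If it splits $S^+$, its intersection with $S^+$ is $\{x\}$ or $S$, the same in both graphs. We exclude the two cases.

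*Case 1: $C_{uv}\cap S^+=\{x\}$.* Row $x$ of the equation defining $\alpha_u^{S^+}$ reads $A_{xx}(\alpha^{S^+}_u)_x=K_{xu}-\psi^{S^+}_{ux}$. Also, $A_{xx}^2=1-\psi_{xx}^{S^+}$. In both graphs, therefore,
$$\psi^{S^+}_{uv}=\frac{(K_{xu}-\psi^{S^+}_{ux})(K_{xv}-\psi^{S^+}_{vx})}{1-\psi^{S^+}_{xx}}. \tag{A.6}$$
The part of degree two in $r$ is $(K_{xu}-\psi^S_{ux})(K_{xv}-\psi^S_{vx})$. Since $u$ and $v$ are parents of $x$, neither $\psi^S_{ux}$ nor $\psi^S_{vx}$ involves $K_{xu}$ or $K_{xv}$. Comparing the coefficients of these variables gives $\psi_{ux}^S=\psi'^S_{ux}$ and $\psi_{vx}^S=\psi'^S_{vx}$.

As $S$ is tied, $C_{ux}\cap S=C'_{ux}\cap S$ is either empty or all of $S$. The latter was excluded above. Hence $\psi_{ux}^{S^+}=0$ in both graphs, and likewise for $v$. Now (A.6) gives $\psi_{xx}^{S^+}=\psi'^{S^+}_{xx}$. Its part of degree two in $r$ contradicts the hypothesis of the claim.

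*Case 2: $C_{uv}\cap S^+=S$.* Here $u$ and $v$ are parents of all of $S$ in both graphs, so they lie outside $S^+$. Their sets of children $U,V$ in $S^+$ each equal $S$ or $S^+$, and at least one equals $S$.

Let $N_U$ consist of the rows $S$ of $(A_{UU})^{-1}$, with a zero column $x$ appended if $U=S$. Define $N_V$ likewise. Then $\psi_{uv}^{S^+}$ is the bilinear form in $K_{S^+u},K_{S^+v}$ with matrix $M=N_U^TN_V$. This matrix does not involve those variables, and it is symmetric if $u=v$. Hence $M=M'$.

The part of $M_{Sx}$ that is linear in $r$ equals
$$-\mathbf 1\{V=S^+\}\,\big(A^S(A^S)^T\big)^{-1}\beta .$$
By (A.4), $\mathbf 1\{V=S^+\}\beta=\mathbf 1\{V'=S^+\}\beta'$. By (A.5), both sides vanish. In each graph, then, either $V=S$ or $x$ has no parent in $S$. Either way, $N_V=(A_{SS}^{-1},\,0)$. The same argument applies to $N_U$.

Thus $M_{SS}=(A_{SS}A_{SS}^T)^{-1}$ in both graphs. Since $A_{SS}A_{SS}^T+A_{Sx}A_{Sx}^T$ is common to the two graphs, so is $A_{Sx}A_{Sx}^T$. This gives $\beta\beta^T=\beta'\beta'^T$, contradicting (A.5). The claim is proved.

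Let $\{x,y\}$ be a reversed edge. For $S=\{y\}$, one of $\psi_{xx}^S,\psi'^S_{xx}$ is $K_{xy}^2$ and the other is zero. So $\{x,y\}$ is tied.

If the children of an outside vertex $w$ split a tied set $S$, then $\psi^S_{ww}\ne\psi'^S_{ww}$ by definition. The claim shows that $S\cup\{w\}$ is tied. Repeating this step, we reach a tied, connected module $S$ containing the edge.

Suppose that $S$ contains a v-structure $u\to c\leftarrow v$. Then $\psi_{uv}^S$ is entry $(u,v)$ of (A.4), so it is common to both graphs. But $C_{uv}$ contains $c$ and not $u$, a contradiction. Hence $S$ is a cell. ∎

The second lemma is combinatorial. It uses chains like those in the theory of modular decomposition (Chudnovsky et al., 2016).

**Lemma A.3.** *Let $G,H$ have the same skeleton, of maximum degree at most $d$, and the same v-structures. Suppose that some reversed edge lies in no block of $G$. Then:*

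1. *one of the graphs has an essential triangle that contains a reversed edge;*
2. *some connected set $W$ with $|W|\le2d+3$ contains a reversed edge that lies in no block of $G[W]$.*

*Proof.* The two graphs have the same collider sets. For distinct vertices $w_0,\dots,w_m$, put $S_j=\{w_0,\dots,w_j\}$. A set *singles out* $w_j$ if its intersection with $S_j$ is $\{w_j\}$ or $S_{j-1}$. Call the sequence a *chain* if:

- $w_0w_1$ is a reversed edge;
- $\mathrm{ch}(w_j)$ singles out $w_{j-1}$ for $2\le j\le m$;
- some collider set $C_{uv}$ singles out $w_m$.

We first show that a chain exists. Let $M_1$ be the given edge. Obtain $M_{j+1}$ from $M_j$ by adding all vertices whose children split $M_j$. The final set is a connected module but not a cell. Let $m$ be the first index for which a collider set $C$ splits $M_m$.

If $m=1$, we have a chain. Otherwise, choose $w_m\in M_m\setminus M_{m-1}$ on the opposite side of $C$ from $M_{m-1}$. For $j=m,\dots,3$, the set $\mathrm{ch}(w_j)$ splits $M_{j-1}$ but not $M_{j-2}$. Choose $w_{j-1}\in M_{j-1}\setminus M_{j-2}$ on its opposite side from $M_{j-2}$. This gives a chain.

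Now take a shortest chain. No collider set splits $S_{m-1}$, since otherwise the chain could be truncated. No edge $w_iw_j$ with $i<j$ and $j\ge2$ is reversed, since $w_i,w_j,\dots,w_m$ would be a shorter chain. So the sequence is also a chain in $H$.

Put $W=S_m\cup\{u,v\}$, a connected set. In each of $G$, $H$ and $G[W]$, a module that contains $w_0,w_1$ contains $S_m$. It is therefore split by $C_{uv}$. Hence $w_0w_1$ lies in no block of any of these graphs.

(1) Write $\{w_0,w_1\}=\{k,l\}$. If $m\ge2$, choose the labels so that $w_2\to k$. The vertices $w_2,l$ are adjacent, because a reversed edge belongs to no v-structure. Hence $l\to w_2$. The graph with $k\to l$ then has the essential triangle $k\to l\to w_2\to k$.

If $m=1$, let $k\in C_{uv}$ and $l\notin C_{uv}$. For the same reason, $l$ is distinct from and adjacent to both $u$ and $v$. In the graph with $k\to l$, one of them is a child of $l$. This again closes an essential triangle.

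(2) It remains to show that $m\le2d$, and we may assume $m\ge2$. If $y\in S_{j-1}$ and $w_j$ share a child in $S_{j-1}$, they are adjacent. Otherwise their collider set would split $S_{m-1}$.

Let $i$ be the largest index above two with $\mathrm{ch}(w_i)\cap S_{i-1}=S_{i-2}$. If there is none, let $i=2$. Then $i-1\le d$. The vertex $w_i$ has a parent $y\in S_{i-1}$. For $i=2$, take $y=l$. For $i>2$, take $y=w_{i-1}$, which shares a child with $w_i$ and is not its child.

For $j>i$, the only child of $w_j$ in $S_{j-1}$ is $w_{j-1}$. Thus $y\to w_{j-1}$ implies $y\to w_j$. So $y$ is a parent of $w_i,\dots,w_m$, which gives $m-i+1\le d$. Hence $m\le2d$. ∎

**(a) implies (b).** The walk-summable matrices with a damped factor for $G$ are the fixed points of $\Pi_G$. Near $I$, they form a manifold parametrized by the diagonal and adjacent entries. The other entries are of second order, so the tangent space at $I$ determines the skeleton.

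Hence $G,H$ have the same skeleton, and $\Pi_G=\Pi_H$ near $I$. The quadratic terms give the same collider sets, and so the same v-structures. Lemma A.2 now yields (b).

**(b) implies (a).** For $K$ near $I$, write $\Pi_G(K)=(I-\Gamma)\Lambda(I-\Gamma)^T$. For each block $\tau$, the matrix $\Lambda_{\tau\tau}$ vanishes on non-adjacent pairs, since $G[\tau]$ has no v-structure. As $H[\tau]$ has none either, $A_{H[\tau]}(\Lambda_{\tau\tau})$ reproduces $\Lambda_{\tau\tau}$ exactly.

Collect these factors in a block diagonal matrix $A_0'$. By the module property, $(I-\Gamma)A_0'$ is a factor for $H$. It is close to $I$ and reproduces $\Pi_G(K)$. Thus $\Pi_H=\Pi_G$ near $I$, and by analyticity on the convex set $\mathcal W$.

**(b) implies (c).** The blocks of $G$ are cells of $H$, so every reversed edge lies in a cell of both graphs. No edge of a v-structure lies in a cell, so the v-structures agree. The blocks of $H$ are then cells of $G$, so the blocks agree. A directed triangle with one edge in a module lies entirely in that module. Essential triangles therefore contain no reversed edge.

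**(c) implies (b).** This follows from Lemma A.3(1). ∎

### A.5. Proof of Theorem 3.2

We move the given matrix into $\mathcal W$ along a linear space that the two models share. That space is the null space of the second fundamental form (Chern and Kuiper, 1952). Loci of constant tangent space are used in a related way for tensor identifiability (Chiantini and Ottaviani, 2012).

*Step 1: a common manifold.* Let $\mathcal V_G$ be the real Zariski closure of the set of matrices $AA^T$, over all factors for $G$. It is irreducible, and has dimension $p+|G|$ by Lemma A.1(1).

Let $\mathcal N_G$ be the set of $A$ for which $AA^T$ is a singular point of $\mathcal V_G$, or lies in some $\mathcal V_H\not\supseteq\mathcal V_G$. There are finitely many graphs, so this is a proper algebraic set.

Under the hypotheses, $\mathcal V_G\subseteq\mathcal V_H$, and hence $|H|\ge|G|$. Either additional hypothesis gives $\mathcal V_G=\mathcal V_H$ and $|G|=|H|$.

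Near the nonsingular point $AA^T$, this variety is a manifold $\mathcal U$. By Lemma A.1(1), neighborhoods of $A$ and $A'$ both parametrize it. Choose positive diagonal matrices $D,D'$ such that
$$K_1=AD^2A^T\in\mathcal W,\qquad K_2=A'D'^2A'^T\in\mathcal W.$$
After shrinking $\mathcal U$, these inclusions and damping hold at all its points, with the same $D,D'$.

*Step 2: a common linear space.* At a point of $\mathcal U$, the tangent space is $T=\bigoplus_ka_k\cdot\mathbb R^{F_k}$. Define
$$Z_k=\{z\in\mathbb R^{F_k}: z\cdot\mathbb R^{F_k}\subseteq T\},\qquad \mathcal L=\bigoplus_ka_k\cdot Z_k .$$
Note that $a_k\in Z_k$. The second derivative of $A\mapsto AA^T$, in directions with columns $y_k$ and $\tilde y_k$, is $2\sum_ky_k\cdot\tilde y_k$. Therefore $\mathcal L$ is the null space of the second fundamental form of $\mathcal U$. It does not depend on the parametrization, so it contains every $a_k\cdot a_k$ and every $a'_k\cdot a'_k$. In particular, $K_1,K_2\in\mathcal L$.

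Pass to a nonempty open subset of $\mathcal U$ on which all $\dim Z_k$ are constant. There, each $z\in Z_k$ extends to a smooth local section of these subspaces. The vector field $z\cdot z$ is tangent. Each of its derivatives has the form $2z\cdot\dot z$ with $\dot z\in\mathbb R^{F_k}$, and so is also tangent. Hence $z\cdot z\in\mathcal L$.

*Step 3: continuation.* Fix a point of this open subset. Let $\mathcal Z$ be the linear space of matrices whose $k$th column lies in $Z_k$ for each $k$. By Step 2, $Y\mapsto YY^T$ maps $\mathcal Z$ into $\mathcal L$. The two spaces have equal dimension, and the differential is injective at the damped factor $AD\in\mathcal Z$.

By the inverse function theorem and uniqueness, every $K^*\in\mathcal L$ near $K_1$ satisfies
$$A_G(K^*)\in\mathcal Z,\qquad\Pi_G(K^*)=K^*. \tag{A.7}$$
These are analytic identities in $K^*$, so they hold on the whole convex set $\mathcal L\cap\mathcal W$. In particular, they hold at $K_2$.

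*Step 4: the skeletons agree.* Let $s$ satisfy (2.1) for $K_2$. By Proposition 2.3, both $\tilde A=A_G(K_2)$ and $A'D'=A_H(K_2)$ are $s$-damped.

By (A.7), the forms $\tilde a_k\cdot e_i$ with $i\in F_k$ lie in $T$. So do the forms $a'_k\cdot e_i$ with $i\in F'_k$. Each is dominant at $x_ix_k$, for the common weights $s_is_k$. An adjacency of $H$ that is absent from $G$ would give $p+|G|+1$ independent elements of $T$. This is impossible, and $|G|=|H|$, so the skeletons agree.

*Step 5: conclusion.* We have $\Pi_G(K_2)=K_2=\Pi_H(K_2)$. As the point fixed in Step 3 varies, $A'D'$ ranges over an open set of factors. By Lemma A.1(1), the diagonal and adjacent entries of $K_2$ also range over an open set. Both maps depend only on these entries, so $\Pi_G=\Pi_H$ by analyticity.

Thus $G$ and $H$ are equivalent. Apply Lemma A.1(2) to the original factors and the common blocks. It gives $\Gamma=\Gamma'$ and $\Lambda=\Lambda'$. ∎

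### A.6. Proofs of Corollaries 3.1 and 3.2

**Corollary 3.1.** By Theorem 3.2, all the models considered share their blocks, $\Gamma$ and $\Lambda$. We have
$$\Xi=(I-B_0)^{-1}(I-\Gamma)^{-1}.$$
If $j$ lies in the block $\tau$, row $j$ of $\Xi$ is determined by $\Gamma$ and $B_{\tau\tau}$. By Lemma A.1(2), $B_{\tau\tau}$ is determined by $\Lambda_{\tau\tau}$ and the orientation of $\tau$. Proposition 2.2 now gives (1). For (2), use $\Pi_H(K)=\Pi_G(K)=K$ and Proposition 2.1(3). ∎

**Corollary 3.2.** A chain component is connected, contains no v-structure, and its vertices share their outside parents (Andersson, Madigan and Perlman, 1997). It is therefore a cell.

Conversely, a cell $\tau$ of a DAG has a chordal skeleton. Each of its edges is thus reversed by some acyclic orientation of $\tau$ without v-structures. Reorienting $\tau$ in this way creates no cycle in the whole graph. Indeed, a directed path that leaves and re-enters $\tau$ would already give a cycle in $G$, by the module property. The v-structures are unchanged by Theorem 3.1, so the new DAG is Markov equivalent to $G$. Every edge of $\tau$ is therefore undirected in the CPDAG. ∎

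### A.7. Proofs of Proposition 4.1 and Theorem 4.1

**Proposition 4.1.** On a moral edge, $K_{ij}$ is a nonzero polynomial in $A$. The residuals in (4.1) are analytic on the component, and there are finitely many pairs $(W,H)$. It suffices to show that, for each pair in Assumption 4.3, some residual is not identically zero.

Suppose that all vanish identically. By restriction to $W$, every matrix generated near $I$ by $G[W]$ is also generated by $H[W]$. Comparing tangent spaces, the skeleton of $H[W]$ contains that of $G[W]$. Since $|H[W]|\le|G[W]|$, the skeletons agree. Then $\Pi_{H[W]}=\Pi_{G[W]}$ near $I$, and hence everywhere. This contradicts non-equivalence. ∎

**Theorem 4.1.** Let $\Delta=\hat\Sigma-\Sigma$. Bernstein's inequality and a union bound give $\|\Delta\|_{\max}\to0$ in probability. We work on the event $\|\Delta\|_{\max}\le\delta_0$, for a sufficiently small constant $\delta_0$.

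The columns of $K$ have $\ell_1$-norm at most $2C_0$, so they are feasible in Step 1. A minimizer $x$ thus satisfies $\|\Sigma x-e_i\|_\infty\le4C_0\delta_0$, and hence $\|x-Ke_i\|_\infty\le8C_0^2\delta_0$. Step 1 therefore recovers the moral graph, whose degree is at most $d^2$.

The eigenvalues of $\Sigma$ are bounded above and away from zero, and $(\Sigma_{N_iN_i})^{-1}e_i=K_{N_ii}$. So Step 2 gives $\|\hat R-R\|_{\max}=O(\delta_0)$.

Apply (A.3) to $\kappa|R|$, with $s=\mathbf 1$. For any $H$ within the moral graph, each series $\Pi_H(\cdot)_{uv}$ at a non-adjacent pair is at most $d^2$ there. Its coefficients are nonnegative, so truncation at degree $\ell$ changes its value at $R$ by at most $d^2\kappa^{-\ell}\le\lambda/4$.

The truncated series involve only edges within distance $\ell$ of $W$. Up to relabeling, they belong to a fixed finite family of polynomials. For small $\delta_0$, each residual in Step 3 therefore differs from its counterpart in (4.1) by less than $\lambda/2$. The part of $G$ near $W$ is accepted. By Assumption 4.3, the selected $H_W$ is then equivalent to $G[W]$.

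By Theorem 3.1, Step 4 uses the correct skeleton and v-structures. It also uses the correct blocks of each $G[W]$, and the correct edges between them. By restriction, every admissible graph equivalent to $G$ is a solution.

Conversely, any solution has the same v-structures as $G$, since the three vertices of a v-structure are singleton blocks of the graph they induce. Suppose that it is not equivalent to $G$. Lemma A.3(2) then gives a small $W$ and a reversed edge between blocks of $G[W]$. Step 4 forbids this.

There are $O(p)$ small sets, and each search has bounded size. Linear programming and 2-SAT take polynomial time. ∎

### A.8. Proof of Theorem 5.1

We first bound the derivatives of $f$ uniformly in $p$. Choose $\delta>0$ with $2d^2\delta\le(1-\gamma)/2$. On a maximum-norm ball of fixed radius about $\Sigma$, we have $|\hat R|\le|R|+\delta$ on moral edges. On this ball, each entry of $\hat R$ and each $\hat K_{ii}$ depends on boundedly many covariance entries, with bounded first and second derivatives.

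Let $\Xi$ be computed from $A_H(I-\hat R)$. Then
$$f=(\hat K_{tt}/\hat K_{pp})^{1/2}\,\Xi_{tj}\Xi_{jp}/\Xi_{jj}.$$
Each entry of $\Xi$ is a power series in $\hat R$ with nonnegative coefficients. By (A.3), it is at most $2/(1-\gamma)$ at $|R|+2\delta$. Expanding about $|R|+\delta$ bounds the sum of all its first and second partial derivatives at that point by a constant. Those derivatives dominate the corresponding ones throughout the ball.

Also, $\Xi_{jj}\ge1/2$, because the sum over first-return walks at $j$ has modulus less than one. By the chain rule, there are nonrandom numbers $g_a,h_{ab}$, indexed by covariance entries, such that on the ball
$$|\partial_af|\le g_a,\qquad|\partial_a\partial_bf|\le h_{ab},\qquad\sum_ag_a+\sum_{a,b}h_{ab}=O(1).$$

With probability tending to one, $\hat\Sigma$ lies in the ball and the moral graph is recovered. The Taylor remainder is then at most $\sum_{a,b}h_{ab}|\Delta_a\Delta_b|$. This bound has expectation $O(1/n)$, which proves the expansion.

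By Minkowski's inequality, $\xi(X)$ has a bounded fourth moment. Lyapunov's theorem therefore applies, and $n^{-1}\sum_r\xi(X^{(r)})^2-\sigma_H^2\to0$ in probability.

Let $q_a$ be the empirical standard deviation of entry $a$ of $X^{(r)}X^{(r)T}$. The triangle inequality gives
$$\Big|\hat\sigma_H-\Big\{\frac1n\sum_r\xi(X^{(r)})^2\Big\}^{1/2}\Big|\le\sum_{a,b}h_{ab}q_a|\Delta_b|+\sum_ag_a|\Delta_a|=O_{\mathbb P}(n^{-1/2}).$$
Slutsky's theorem gives the studentized limit. Coverage follows because $G\in\hat{\mathcal C}$ with probability tending to one.

Finally, let $\{j\}$ be a block. Throughout the ball, $\Pi_H(\hat K)=\Pi_G(\hat K)$. By Lemma A.1(2), the fitted models have the same $\Gamma$, and hence the same $\theta_{jp}$. By Proposition 2.2, they have the same $\theta_{tj}$. So $f$ does not depend on $H$, and the intervals coincide. ∎
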